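\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\x{\hfill$\square$\bigskip}
\def\Gal{\mathop{\rm Gal}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}

\begin{document}

\title{Polynomials of Odd Degree That Are Far From APN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $f$ be a polynomial over $\F_q$, $q=2^n$, whose degree $d$ is odd and is
neither a Gold nor a Kasami-Welch number. Aubry, McGuire and Rodier proved that
$f$ is not APN when $q$ is large. We prove that $f$ is not APN on any large
subset of $\F_q$ either. An APN function can agree with $f$ on at most
$(\frac12+o(1))q$ points, and on only boundedly many points if the set of
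agreement is defined by algebraic conditions. Outside an explicit thin set of
degrees, the proportion of agreement is $O((1/d+\log d/\log q)^{1/2})$. We also
obtain a bound for every polynomial of odd degree that is not itself APN.
\end{abstract}

\section{Introduction}

Let $L=\F_q$ with $q=2^n$, and let $\K$ be an algebraic closure of $L$. We say
that $f:L\to L$ is \emph{almost perfect nonlinear} (APN) \emph{on a subset}
$A\subseteq L$ if the system
\begin{equation}\label{system}
x_1+x_2+x_3+x_4=0,\qquad f(x_1)+f(x_2)+f(x_3)+f(x_4)=0
\end{equation}
has no solution in four distinct elements of $A$. For $A=L$ this is the usual
definition. If $F$ is any APN function on $L$, then $f$ is APN on the set where
it agrees with $F$.

The Gold numbers $2^k+1$ and the Kasami-Welch numbers $4^k-2^k+1$ are exponents
of monomials that are APN on infinitely many fields. Hernando and McGuire
\cite{HM} showed that no other odd exponent has this property. The main theorem
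of Aubry, McGuire and Rodier \cite{AMR} extends this to polynomials: if the
degree $d$ of $f$ is odd and is not one of these numbers, then $f$ is not APN
on large fields. Later work has mostly dealt with other degrees. For instance,
Gold degree was settled by Agrinsoni, Janwa and Delgado \cite{AJD}, and
quadratic polynomials by Fan \cite{Fan}.

These results concern $f$ on the whole field. However, APN functions are also
constructed by changing a polynomial on part of the field, as with
$x^3+\Tr(x^9)$ in \cite{BCL} and the switching method of \cite{EP}. The number
of changes needed to pass between two APN functions is studied in \cite{BCHK}.
We ask how much of a polynomial covered by \cite{AMR} can survive in an APN
function. The point count of \cite{AMR} shows directly that at least about
$q/4d$ values must be changed. We expect that nearly all must be.

\bigskip
{\bf Conjecture:} Fix an odd $d\geq3$ that is not a Gold or Kasami-Welch
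number. If $f$ has degree $d$ and is APN on $A\subseteq\F_q$, then $|A|=o(q)$.
\bigskip

We prove the following results, uniformly in the coefficients of $f$.
\begin{itemize}
\item For all these degrees, $A$ contains asymptotically at most half of $L$,
and at most half of the points of any curve lying over the $x$-line
(Theorem~\ref{main}). The theorem of \cite{AMR} says that $A\neq L$.
\item The conjecture holds for all definable sets (Corollary~\ref{definable}).
It holds with a power saving for subspaces and multiplicative cosets
(Theorem~\ref{sparse}).
\item Apart from $O(\log^2D)$ of the odd degrees up to $D$, we have $|A|=o(q)$
for arbitrary $A$ as soon as $d\to\infty$ and $\log d=o(\log q)$
(Corollary~\ref{decay}).
\end{itemize}
For fixed $d$ and arbitrary $A$ we do not prove the conjecture.

As in \cite{AMR}, let $X$ be the surface in $\mathbb{A}^3$ defined by
\[
\phi=\frac{f(x_1)+f(x_2)+f(x_3)+f(x_4)}{(x_1+x_2)(x_1+x_3)(x_2+x_3)},
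\qquad x_4=x_1+x_2+x_3 .
\]
Its projective closure $\overline X$ meets the plane at infinity in the curve
$X_\infty$ with equation $\phi_d=0$, where $\phi_d$ is the $\phi$ of $x^d$. The
method of \cite{AMR} is to use $X_\infty$ to find an absolutely irreducible
component of $X$ over $L$. We use the same curve to show that any three of the
four coordinates on that component behave like independent random variables.
Then we apply the following lemma.

\begin{lemma}\label{events}
Suppose that, among four events, any $j\leq3$ hold together with probability
$\alpha^j+O(\epsilon)$, and all four hold together with probability
$O(\epsilon)$. Then $\alpha\leq\frac12+O(\epsilon)$.
\end{lemma}

Proof:
Let $e_i$ be the indicator functions. The expression
$\prod e_i-\prod(1-e_i)$ has degree 3, so its mean is
$\alpha^4-(1-\alpha)^4+O(\epsilon)$. This mean is at most $O(\epsilon)$, and
$\alpha^4-(1-\alpha)^4=(2\alpha-1)(\alpha^2+(1-\alpha)^2)$.
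\x

Section 2 treats the degrees in the conjecture, and Section 3 gives the bound
for large degree. Section 4 covers Gold and Kasami-Welch degrees.

Throughout, $d\geq3$ is odd, and we write $d-1=Qt$ with $Q$ a power of 2 and
$t$ odd. Put $G(y)=y^d+(y+1)^d$. The critical points of $G$ are the $y$ with
$y^t=(y+1)^t$. At such a point, with $c=y^{d-1}$, the binomial theorem gives
\begin{equation}\label{expansion}
\begin{split}
G(y+\tau)=c&+c\,(y^{1-Q}+(y+1)^{1-Q})\,\tau^Q\\
&+c\,(y^{-Q}+(y+1)^{-Q})\,\tau^{Q+1}+O(\tau^{2Q}).
\end{split}
\end{equation}
So the ramification index is $Q$ if $y\notin\F_Q$, and $Q+1$ if $y\in\F_Q$.
Computations of this kind go back to Janwa and Wilson \cite{JW}.

We use two known facts about $\phi_d$.
\begin{itemize}
\item[(F1)] $\phi_d$ has an absolutely irreducible factor over $\F_2$ if and
only if $d$ is not a Gold or Kasami-Welch number \cite{JW,HM}.
\item[(F2)] $\phi_d$ is absolutely irreducible unless $d$ is a Gold number or
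$d=(Q^j+1)/(Q+1)$ with $j$ odd.
\end{itemize}
Fact (F2) is due to Katz and Tiep \cite[Theorems 10.2.4 and 10.2.6]{KT}, and
relies on the classification of finite simple groups. They prove that, with
these exceptions, the sums $\sum_x(-1)^{\Tr(x^d+vx)}$ have geometric monodromy
group ${\rm Sp}_{d-1}$. Their normalized fourth moment is therefore 3. This
means that for $f=x^d$ the system (\ref{system}) has four geometric components,
namely three planes and one more.

\section{Degree not Gold or Kasami-Welch}

The first two lemmas hold for every odd $d\geq3$.

\subsection{The Curve at Infinity}

Orders of vanishing on $X_\infty$ are taken after dividing by a coordinate that
is nonzero at the point considered.

\begin{lemma}\label{points}
Let $P$ be a point of $X_\infty$ with $x_4=0$. Then $P$ is a smooth point of
$X_\infty$, and $x_1x_2x_3\neq0$ at $P$. One of the following holds.
\begin{itemize}
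\item[(a)] $x_1^t,x_2^t,x_3^t$ are distinct at $P$, and $\ord_Px_4=1$.
\item[(b)] $x_1^t=x_2^t=x_3^t$ at $P$, and $\ord_P(x_i^{d-1}+x_j^{d-1})=Q$ for
$1\leq i<j\leq3$. Moreover $\ord_Px_4=Q+1$ if $P$ is $\F_Q$-rational, and
$\ord_Px_4=Q$ otherwise.
\end{itemize}
\end{lemma}

Proof:
The partial derivatives of $\sum x_i^d$ at $P$ are $x_1^{d-1}$, $x_2^{d-1}$,
$x_3^{d-1}$. So $P$ is a smooth point of the union of $X_\infty$ with the three
lines $x_i=x_4$, and in particular it lies on none of these lines.

Write $P=(y:y+1:1:0)$. Then $\ord_Px_4$ is the multiplicity of $y$ as a root of
$G+1$. If two of $x_1^t,x_2^t,x_3^t$ are equal then all three are, because
$\sum x_i=\sum x_i^d=0$. If they are distinct, the root is simple. Otherwise
its multiplicity is given by (\ref{expansion}). In that case the tangent at $P$
is the line $x_4=0$, so each $x_i/x_j$, minus its value at $P$, is a local
parameter. This gives the order of $x_i^{d-1}+x_j^{d-1}$.
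\x

By symmetry the lemma applies to each of the four coordinates. Every component
of $X_\infty$ meets every line. Hence $X_\infty$ is reduced, and no ratio
$x_i/x_j$ with $i\neq j$ is constant on a component.

\begin{lemma}\label{section}
Let $Z$ be a component of $X$ over $\K$. For each $i$ there is an embedding
$\K(Z)\to\K(x_i)((\eta))$ over $\K(x_i)$ under which the other three
coordinates have poles.
\end{lemma}

Proof:
Take $i=4$, and a point $P$ at infinity on $Z$ with $x_4=0$. Since $X_\infty$
is smooth at $P$, so is $\overline X$, and we can choose local coordinates
$s=1/x_1$ and $\eta$ there. Write $x_4/x_1=h(s,\eta)$. Then $h(0,0)=0$ and
$h(0,\eta)\neq0$. Let $T$ be an indeterminate. By the implicit function
theorem, the equation $h(s,\eta)=Ts$ has a solution
$s\in\eta\,\K(T)[[\eta]]$. This solution is nonzero, so it is transcendental
over $\K(T)$. Substituting it gives the embedding, with $x_4=T$.
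\x

For the rest of this section, $d$ is not a Gold or Kasami-Welch number. By (F1)
we may fix an absolutely irreducible component $C$ of $X_\infty$ defined over
$\F_2$. As in \cite{AMR}, there is a unique component $Z$ of $X$ whose closure
contains $C$, and it is defined over $L$.

Let $\nu$ be the valuation of $\K(Z)$ along $C$. Its residue field is $\K(C)$,
and each $x_i$ has a simple pole. Any two coordinates form a separating
transcendence basis of $\K(Z)$, because the $x_i^{d-1}$ are distinct on $C$.

\begin{lemma}\label{zero}
Each $x_i$ has a zero on $C$ of order $1$ or $Q$.
\end{lemma}

Proof:
Suppose that all zeros of $x_4$ on $C$ have order $Q+1$. They are then among
the $Q-2$ points $(1:\beta:\beta+1:0)$ with $\beta\in\F_Q-\F_2$.

If $C=X_\infty$, then $Qt-2=d-3$ is a multiple of $Q+1$ and is at most
$(Q+1)(Q-2)$. So $t\equiv-2\pmod{Q+1}$ and $t\leq Q-1$. Hence $t=Q-1$ and $d$
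is a Kasami-Welch number, which is excluded.

Otherwise $d=(Q^j+1)/(Q+1)$ by (F2). For $\alpha\in\F_Q-\F_2$, the curve
\[
\tau\mapsto\bigl((\tau+1)^{Q+1}:(\tau+\alpha)^{Q+1}:(\tau+\alpha+1)^{Q+1}:
\tau^{Q+1}\bigr)
\]
satisfies $\sum x_i=\sum x_i^d=0$. It meets $x_4=0$ only at
$(1:\alpha^2:\alpha^2+1:0)$. So it is a component of $X_\infty$ that is not
defined over $\F_2$. The $Q-2$ points above are smooth points of $X_\infty$
lying on these components, so none of them lies on $C$. This is a
contradiction.
\x

\begin{lemma}\label{differential}
Let $\sigma\geq1$ be an integer, and let $\lambda\in\K^4$ be nonzero. If
$\sum\lambda_ix_i^{\sigma-1}dx_i=0$ on the cone over $C$, then the $\lambda_i$
are all equal and $\sigma\in\{1,d\}$.
\end{lemma}

Proof:
The linear relations among the $dx_i$ on the cone are spanned by $\sum dx_i=0$
and $\sum x_i^{d-1}dx_i=0$. So there are functions $\alpha,\beta$ with
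\begin{equation}\label{span}
\lambda_ix_i^{\sigma-1}=\alpha+\beta x_i^{d-1}\qquad(1\leq i\leq4).
\end{equation}
Contracting the given relation with the Euler vector field shows also that
$\sum\lambda_ix_i^\sigma=0$.

For given $\sigma$, the solutions $\lambda$ form a space defined over $\F_2$.
Consider a nonzero solution in $\F_2^4$. It cannot have two zero entries, by
(\ref{span}). If it is $(1,1,1,0)$, then $C$ is the smooth Fermat curve in
$x_1,x_2,x_3$ whose degree is the odd part of $\sigma$. That curve contains
$(1:1:0:0)$, contrary to Lemma~\ref{points}. So the only solutions are the
multiples of $(1,1,1,1)$.

Suppose that $\sigma\notin\{1,d\}$, and let $e<e'$ be the two numbers
$\sigma,d$. Let $P$ be a zero of $x_4$ on $C$ whose order $o$ is $1$ or $Q$.
Choose $i,j\leq3$ such that $x_i/x_j$, minus its value, is a local parameter at
$P$. By (\ref{span}), the ratio
$(x_i^{e-1}+x_4^{e-1})/(x_j^{e-1}+x_4^{e-1})$ is unchanged when $e$ is replaced
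by $e'$. With $u=x_4/x_i$ and $v=x_4/x_j$, this says that
\begin{equation}\label{ratio}
\Bigl(\frac{x_i}{x_j}\Bigr)^{e'-e}-1=
\frac{(1+u^{e-1})(1+v^{e'-1})}{(1+v^{e-1})(1+u^{e'-1})}-1 .
\end{equation}
The right side vanishes at $P$ to order at least $(e-1)o$. So the left side
vanishes at $P$, and its order is the largest power $2^w$ dividing $e'-e$.

Suppose first that $\sigma$ is odd. Then $C$ is a component of $\phi_e=0$, and
we apply Lemma~\ref{points} with $e$ in place of $d$. The order of
$u^{e-1}+v^{e-1}$ is $e-1$ if $o=1$, and is $eo$ otherwise. Since
$e'-1\geq e+1$, this is also the order of the right side of (\ref{ratio}). In
the first case $e=2^w+1$, contrary to (F1). In the second case $eo=2^w$, which
is impossible because $e\geq3$ is odd.

Suppose next that $\sigma$ is even. Then $2^w=1$, so $\sigma=e=2$. Summing
(\ref{span}) over $i$ gives $\sum x_i^{d-1}=0$, because $\beta\neq0$. Hence
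$\sum x_i^t=0$. Differentiating gives a relation with the odd exponent $t$, and
$1<t<d$. We have just excluded this.
\x

\subsection{Independence of the Coordinates}

Let $\chi$ be a character of finite order of the absolute Galois group of
$\K(x)$. We write $\chi(x_i)$ for its pullback to $\K(Z)$ along $x_i$. For
$u,v\in\K$, let $\psi_{u,v}$ be the character of the extension
$\theta^2+\theta=uf(x)+vx$. It is nontrivial unless $u=v=0$. By (\ref{system})
we have $\prod_i\psi_{u,v}(x_i)=1$. We show that there are no other relations.

\begin{lemma}\label{characters}
If $\chi_1(x_1)\chi_2(x_2)\chi_3(x_3)\chi_4(x_4)=1$, then
$\chi_1=\chi_2=\chi_3=\chi_4=\psi_{u,v}$ for some $u,v\in\K$.
\end{lemma}

Proof:
Let $\sigma$ be the largest Swan conductor of the $\chi_i$ at infinity, and
suppose that $\sigma>0$. We use Kato's refined Swan conductor \cite{Kato}. This
is a homomorphism from characters of conductor at most $\sigma$ to leading
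terms of logarithmic differentials with a pole of order $\sigma$. Its kernel
consists of the characters of smaller conductor, and it commutes with pullback.

The refined conductor of $\chi_i$ has the form $\lambda_ix^\sigma dx/x$, and
$\lambda\neq0$. Pulling back to the completion of $\K(Z)$ at $\nu$ gives
$\sum\lambda_ix_i^{\sigma-1}dx_i=0$ on the cone over $C$. By
Lemma~\ref{differential}, the $\lambda_i$ are equal and $\sigma\in\{1,d\}$. So
multiplying all four characters by a suitable $\psi_{u,v}$ lowers $\sigma$. We
may therefore assume that they are tame at infinity, and we must prove that
they are trivial.

At infinity, $\chi_i$ is now the Kummer character of $x^{a_i/\ell}$, for some
odd $\ell$. Hence $\prod x_i^{a_i}$ is an $\ell$-th power in the completion at
$\nu$. So $\ell$ divides $\sum a_i$, and we may take $\sum a_i=0$. Then
$\prod x_i^{a_i}$ is an $\ell$-th power in $\K(C)$. By Lemmas~\ref{points} and
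\ref{zero}, $\ell$ divides each $a_i$. Thus every $\chi_i$ is trivial on
$\K((1/x))$.

Under the embedding of Lemma~\ref{section}, the three characters $\chi_j(x_j)$
with $j\neq i$ become trivial. So $\chi_i$ becomes trivial over
$\K(x)((\eta))$. Since $\K(x)$ is algebraically closed in that field, $\chi_i$
is trivial.
\x

Let $E/\K(x)$ be a finite Galois extension with group $H$. Choose embeddings
$\iota_i$ of $E$ over $\K$ into an algebraic closure of $\K(Z)$, with
$\iota_i(x)=x_i$. The Galois group of the compositum over $\K(Z)$ is a subgroup
$M$ of $H^4$. Let $U$ be the group of those characters of $H$ that have the
form $\psi_{u,v}$.

\begin{lemma}\label{group}
$M=\{(h_1,h_2,h_3,h_4):\psi(h_1h_2h_3h_4)=1\mbox{ for all }\psi\in U\}$.
\end{lemma}

Proof:
By Lemma~\ref{section}, for each $i$ some subgroup of $M$ maps onto the $i$-th
factor, and into a decomposition group at infinity in each of the other
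factors. These decomposition groups are solvable. By Goursat's lemma, the image
of $M$ in any two factors is therefore a fibre product over a solvable group. A
nontrivial character of that group would contradict Lemma~\ref{characters}. So
$M$ maps onto any two factors.

The image of $M$ in three factors then contains elements $(h,1,*)$ and
$(h',*,1)$ for all $h,h'\in H$. Taking commutators, we see that it contains
$[H,H]^3$. So it is cut out by characters, and by Lemma~\ref{characters} it is
$H^3$. In the same way, commutators of elements $(h,1,1,*)$ and $(h',*,1,1)$
show that $M$ contains $[H,H]^4$. Lemma~\ref{characters} now determines $M$.
\x

\begin{lemma}\label{cover}
Let $Y$ be an absolutely irreducible curve over $L$ with a separable map
$x:Y\to\mathbb{A}^1$. Then $Z\times_{\mathbb{A}^4}Y^4$ has an absolutely
irreducible component $Z'$, defined over $L$ and dominating $Z$, with the
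following property. For any Galois extension of $\K(Y)$ with finite group $J$,
its pullbacks along any three of the four maps $Z'\to Y$ have joint Galois
group $J^3$ over $\K(Z')$.
\end{lemma}

Proof:
Let $E$ be the Galois closure of $\K(Y)/\K(x)$, and let $R$ be the group of all
$\theta\in E$ with $\theta^2+\theta\in\K f+\K x$. Thus $R/\F_2\cong U$. A
quadruple of embeddings gives a homomorphism $R/\F_2\to\F_2$, namely
$\theta\mapsto\sum\iota_i(\theta)$. By Lemma~\ref{group}, this identifies the
Galois orbits of quadruples over $\K(Z)$ with the set of all such
homomorphisms. Let $Z'$ be the component given by the orbit of the zero
homomorphism.

Extend the Frobenius of $\K/L$ to an automorphism $\varphi$ of $E$ that fixes
$L(Y)$. Extend it also to an automorphism $\Phi$ of the algebraic closure of
$\K(Z)$ that fixes $L(Z)$. Since $f\in L[x]$, the map $\varphi$ preserves $R$.
So $(\iota_i)\mapsto(\Phi\iota_i\varphi^{-1})$ preserves the chosen orbit. On
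$L(Y)$ this map is just composition with $\Phi$. Hence $Z'$ is defined over
$L$.

Finally, enlarge $E$ to contain the given extension of $\K(Y)$, extend the
embeddings, and put $H_0=\Gal(E/\K(Y))$. The Galois group over $\K(Z')$ is
$M\cap H_0^4$. By Lemma~\ref{group} it contains
$(h_1,h_2,h_3,(h_1h_2h_3)^{-1})$ for all $h_1,h_2,h_3\in H_0$, and likewise for
the other triples.
\x

To pass from covers to arbitrary sets we need one more fact. Regard $x_3$ as a
function of $x_1,x_2$ on $Z$. Differentiating (\ref{system}) gives
\[
\rho:=\frac{\partial x_3/\partial x_1}{\partial x_3/\partial x_2}
=\frac{f'(x_1)+f'(x_4)}{f'(x_2)+f'(x_4)} .
\]

\begin{lemma}\label{rho}
Over any algebraically closed field of constants, $\rho$ is not the product of
an algebraic function of $x_1$ and an algebraic function of $x_2$.
\end{lemma}

Proof:
The residue of $\rho$ at $\nu$ is
$\bar\rho=(x_1^{d-1}+x_4^{d-1})/(x_2^{d-1}+x_4^{d-1})$. Suppose that $\rho$ is
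such a product. Taking leading terms gives $\bar\rho^N=c(x_1/x_2)^a$ on $C$,
for a constant $c$ and integers $N>0$ and $a$.

Consider the zero of $x_1$ given by Lemma~\ref{zero}. By Lemma~\ref{points},
the orders of $x_1$ and $\bar\rho$ there are either $1$ and $0$, or $Q$ and
$-Q$. So $a/N$ is $0$ or $-1$. As $C$ and $\bar\rho$ are defined over $\F_2$,
it follows that $\bar\rho=1$ or $\bar\rho=x_2/x_1$. The first equation makes
$x_1/x_2$ constant. The second says that $x_1^d+x_2^d=(x_1+x_2)x_4^{d-1}$. At a
zero of $x_4$ this forces $x_3=0$, contrary to Lemma~\ref{points}.
\x

\subsection{Counting Points}

A \emph{definable} set is a subset of a power of $L$ given by a first-order
formula in the language of rings, with parameters from $L$. Its
\emph{complexity} is the length of the formula. We use two known results about
sets of bounded complexity, in which all bounds are independent of $q$.
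\begin{itemize}
\item[(F3)] A definable subset of a curve is, up to $O(1)$ points, the set of
points whose Frobenius lies in a given union of conjugacy classes, for a Galois
cover of bounded complexity. The cover may include a constant field extension.
This is Galois stratification \cite{FS}.
\item[(F4)] Let $S\subseteq V\times W$ be definable sets. Then $V$ and $W$ can
be partitioned into $O(1)$ sets $V_i$, $W_j$ of bounded complexity, and there
are numbers $c_{ij}$, such that
\[
|S\cap(B\times B')|=c_{ij}|B||B'|+O(q^{-1/4}|V||W|)
\]
for all $B\subseteq V_i$ and $B'\subseteq W_j$. This is Tao's algebraic
regularity lemma \cite{Tao}; see \cite{PS} for arbitrary characteristic.
\end{itemize}
The combination of (F4) with the Cauchy-Schwarz inequality in the next proof is
also taken from \cite{Tao}. We can now prove our main result.

\begin{theorem}\label{main}
Let $f\in L[x]$ have odd degree $d\geq3$, not a Gold or Kasami-Welch number.
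Suppose that $f$ is APN on $A\subseteq L$. Then
\[
|A|\leq q/2+O(q^{15/16}).
\]
More generally, for every absolutely irreducible $g\in L[x,y]$ that involves
$y$,
\[
\#\{(x,y)\in A\times L: g(x,y)=0\}\leq q/2+O(q^{15/16}).
\]
The implied constants depend only on $d$ and $\deg g$.
\end{theorem}

Proof:
The first bound is the case $g=y$ of the second. Replacing $y^2$ by $y$ as
often as possible, we may assume that $x$ is separable on the curve $Y:g=0$.
Take $Z'$ from Lemma~\ref{cover}. Its degree is bounded by B\'ezout's theorem,
so it has $q^2+O(q^{3/2})$ rational points. We remove a curve of bounded degree
from $Z'$, so that the four $x_i$ are distinct and the six projections to $Y^2$
have finite fibres. For functions $g_i:Y(L)\to[-1,1]$ put
\[
T(g_1,g_2,g_3)=q^{-2}\sum_{(P_1,\dots,P_4)\in Z'(L)}g_1(P_1)g_2(P_2)g_3(P_3).
\]
We claim that $T$ is the product of the three means, up to $O(q^{-1/16})$.

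Let $W$ be the variety whose points consist of $P_1^1,P_1^2,P_2^1,P_2^2\in Y$,
together with a point of $Z'$ above each of the four pairs $(P_1^a,P_2^b)$.
Write $P_3^{ab}$ for the third coordinate of that point. Two applications of
Cauchy-Schwarz give
\begin{equation}\label{box}
|T|^4\ll q^{-4}\sum_{W(L)}\ \prod_{a,b}g_3(P_3^{ab}).
\end{equation}

The variety $W$ has dimension 4, and on each component of that dimension the
functions $x_1^a,x_2^b$ form a separating transcendence basis. The Jacobian of
the four $x_3^{ab}$ with respect to this basis is a nonzero multiple of
$\rho^{11}\rho^{22}+\rho^{12}\rho^{21}$, where $\rho^{ab}$ is the value of
$\rho$ above $(P_1^a,P_2^b)$. If it vanished, we would have
$\rho^{11}=\rho^{12}\cdot(\rho^{21}/\rho^{22})$. With $P_1^2$ and $P_2^2$
adjoined to the constants, this contradicts Lemma~\ref{rho}. So the map
$(P_3^{ab}):W\to Y^4$ is generically finite on each such component. After we
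discard a subvariety of $W$ with $O(q^3)$ points, its fibres have bounded size.

For each $j$, the set of points of $Y(L)^4$ with exactly $j$ rational preimages
is definable. Apply (F4) to these sets, viewed in $Y(L)\times Y(L)^3$, and take
a common refinement of the partitions of $Y(L)$. If $g_3$ has mean zero on each
part, then the right side of (\ref{box}) is $O(q^{-1/4})$. So we may replace
$g_3$ by its averages over the parts, at a cost of $O(q^{-1/16})$ in $T$. By
symmetry we may do the same for $g_1$ and $g_2$.

It remains to prove the claim for indicator functions of definable sets. By
(F3), these are functions of the Frobenius class in a single cover of $Y$. By
Lemma~\ref{cover}, the three pullbacks of this cover to $Z'$ are geometrically
independent. The Chebotarev density theorem now gives the claim, with error
$O(q^{-1/2})$.

The claim holds equally for the other triples of coordinates. The four events
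$x(P_i)\in A$ never hold together on $Z'(L)$, because $f$ is APN on $A$. Since
$|Y(L)|=q+O(q^{1/2})$, the theorem follows from Lemma~\ref{events}.
\x

\begin{corollary}\label{definable}
Let $f$ be as in Theorem~\ref{main}. If $f$ is APN on a definable set $A$, then
$|A|$ is bounded in terms of $d$ and the complexity of $A$. In particular, an
APN function whose graph has bounded complexity agrees with $f$ at only $O(1)$
points.
\end{corollary}

Proof:
If $|A|$ is large enough, then by (F3) the set $A$ contains all but $O(1)$ of
the points with some Frobenius class that actually occurs. Twisting the cover
by an element of that class gives an absolutely irreducible curve over $L$, of
bounded degree, all but $O(1)$ of whose rational points lie above $A$. This
curve has $q+O(q^{1/2})$ rational points, so Theorem~\ref{main} bounds $q$.
\x

For the most common algebraic conditions, the complexity may grow like a power
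of $q$.

\begin{theorem}\label{sparse}
Let $f$ be as in Theorem~\ref{main}. Let $B$ be a coset of a subgroup of index
$\ell$ in $L^*$, and let $S$ be an affine $\F_2$-subspace of $L^2$ of
codimension $c$. There is an $\epsilon>0$, depending only on $d$, such that $f$
is not APN on $\{x\in B:(x,f(x))\in S\}$ whenever
$\ell^4\,2^{3c}\leq\epsilon\,q^{1/2}$.
\end{theorem}

Proof:
We count the points of $Z(L)$ with all $x_i\in B$ and with $(x_i,f(x_i))\in S$
for $i\leq3$. The fourth point then lies in $S$ too. Expanding in characters
writes the count as the average of $\ell^42^{3c}$ sums over $Z(L)$. Each is a
sum of a product $\prod\chi_i(x_i)$, where $\chi_i$ is a Kummer character times
some $\psi_{u_i,v_i}$, and $u_4=v_4=0$.

By Lemma~\ref{characters}, only the principal term is geometrically trivial.
The others are $O(q^{3/2})$, by Deligne's theorem and Katz's bound for Betti
numbers \cite{Katz}, which does not depend on the characters. So the count is
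$\ell^{-4}2^{-3c}q^2+O(q^{3/2})$. Only $O(q)$ points of $Z(L)$ have two equal
coordinates.
\x

\noindent
{\bf Example:}
Let $\pi$ be an $\F_2$-linear map on $L$ of rank at most $n/6-O_d(1)$. Then
$f(x)+h(\pi(x))$ is not APN, for any function $h$. Similarly
$f(x)h(x^{(q-1)/\ell})$ is not APN if $\ell$ divides $q-1$ and
$\ell^4\leq\epsilon q^{1/2}$. These functions can have degree comparable to
$q$.

\section{Large Degree}

Call an odd number $d\geq3$ \emph{special} if it has the form $2^a-2^b+1$, or
the form $(Q^j+1)/(Q+1)$ with $j$ odd. The Gold and Kasami-Welch numbers are
special. There are $O(\log^2D)$ special numbers up to $D$. In this section $d$
is not special, so that $m=(d-1)/2$ is at least 9.

\subsection{The Monodromy of the Derivative}

The use of Galois groups of derivatives to study differential uniformity goes
back to Voloch \cite{Vol}; see also \cite{AHV}. The $2m$ roots of $G(y)=b$ fall
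into $m$ pairs $\{y,y+1\}$. So the Galois group $\Gamma$ of this equation over
$\K(b)$ is a subgroup of $\F_2^m\rtimes S_m$.

\begin{lemma}\label{monodromy}
The image of $\Gamma$ in $S_m$ contains $A_m$, and $\Gamma$ contains every
vector of even weight in $\F_2^m$.
\end{lemma}

Proof:
By (F2), $\Gamma$ is transitive on ordered pairs of roots taken from different
pairs. So its image $\overline\Gamma$ in $S_m$ is 2-transitive. This image is
the monodromy group of $G$ viewed as a polynomial in $y^2+y$. By
(\ref{expansion}), that polynomial has $(t-1)/2$ critical points, and their
ramification indices add up to at most $Q(t-1)/2+(Q-2)/2=m-1$. Its critical
values are the numbers $(1+\zeta)^{-Qt}$, where $\zeta^t=1$ and $\zeta\neq1$.

Suppose that there are at least three critical values. Then some nontrivial
inertia group moves fewer than $m/3$ pairs. By a theorem of Liebeck and Saxl
\cite{LS}, a 2-transitive group of degree $m$ with a nontrivial element moving
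fewer than $m/3$ points contains $A_m$.

Otherwise the set of critical values, which is stable under squaring, is
$\{1\}$ or $\F_4-\F_2$. In the first case the $t$-th roots of unity form a
field together with $0$. Then $t=2^k-1$ and $d$ is special.

In the second case, let $I$ be the set of $i$ with $0<i<t$ and $\binom ti$ odd.
Then $\sum_{i\in I}(\zeta^i+\zeta^{2i})$ equals $1$ for $\zeta\neq1$, and $0$
for $\zeta=1$. So the symmetric difference of $I$ and $2I$ modulo $t$ consists
of all nonzero residues, and in particular $I$ and $2I$ are disjoint. If $t$
has binary weight $w$ then $|I|=2^w-2$, and hence $t=2^{w+1}-3$. For $t\geq13$
both $4$ and $8$ lie in $I$, which is impossible. So $t=5$, and the two
critical points have distinct values. An inertia group is then transitive on
fewer than $m/2=5Q/4$ pairs and fixes the others; note that the index $Q+1$
requires $Q\geq16$ here. By Marggraff's theorem \cite[Theorem 13.5]{Wie}, a
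primitive group with such a subgroup contains $A_m$.

The subgroup $\Gamma\cap\F_2^m$ is stable under $A_m$. So it either contains
the vectors of even weight or lies in $\langle(1,\dots,1)\rangle$. Suppose the
latter. Let $\varepsilon_i$ be the sign by which the stabilizer of the $i$-th
pair acts on that pair. On the stabilizer of two pairs, the character
$\varepsilon_i\varepsilon_j$ is nontrivial by the transitivity noted above, and
it factors through $\overline\Gamma$. So $\overline\Gamma=S_m$, and
$\varepsilon_i\varepsilon_j$ is the sign of the permutation. An odd permutation
fixing three pairs now contradicts
$(\varepsilon_1\varepsilon_2)(\varepsilon_2\varepsilon_3)
(\varepsilon_1\varepsilon_3)=1$.
\x

\begin{lemma}\label{tuples}
Let $\K'\supseteq\K$ be algebraically closed, and let $E$ be the compositum of
a finite extension of $\K'(x)$ and a finite extension of $\K'(y)$. Group the
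roots $z$ of
\begin{equation}\label{fibre}
f(z)+f(z+x+y)=f(x)+f(y)
\end{equation}
into pairs $\{z,z+x+y\}$. If $r\leq m-2$, then the Galois group over $E$ is
transitive on $(r-1)$-tuples of roots taken from distinct pairs other than
$\{x,y\}$.
\end{lemma}

Proof:
Put $a=x+y$, and complete $\K'(x,y)$ along the line at infinity. After division
by $a^d$, equation (\ref{fibre}) reduces to the separable equation
$G(z/a)=G(x/a)$, of the same degree. So its Galois group over the completion is
the stabilizer $\Gamma_1$ of a root in $\Gamma$.

Since $x$ and $y$ have poles along this line, the local Galois group of the
normal closure of $E$ is solvable. Hence the Galois group of (\ref{fibre}) over
$E$ contains the last term of the derived series of $\Gamma_1$. By
Lemma~\ref{monodromy}, this last term maps onto $A_{m-1}$. It also contains the
vectors of even weight on the remaining $m-1$ pairs, since these are spanned by
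their commutators with $A_{m-1}$. As $r-1\leq m-3$, it is transitive on the
tuples.
\x

\subsection{The Bound}

We say that $f$ is \emph{$\delta$-uniform on $A$} if, for all $a\neq0$ and $b$,
the equation $f(x)+f(x+a)=b$ has at most $\delta$ solutions with $x,x+a\in A$.
For $\delta=2$ this says that $f$ is APN on $A$.

\begin{theorem}\label{large}
Let $f\in L[x]$ have odd degree $d\geq3$ that is not special. Suppose that $f$
is $\delta$-uniform on $A$. Then for every integer $r$ with
$1\leq r\leq(d-5)/2$,
\[
\frac{|A|^2}{q^2}\leq\frac{\delta}{2r}+O(d^{5r}q^{-1/8}),
\]
where the implied constant is absolute.
\end{theorem}

Proof:
We may assume that $\delta\leq2r$ and $q\geq d^{40r}$. For $x\neq y$ in $L$,
let $N(x,y)$ be the number of $(r-1)$-tuples as in Lemma~\ref{tuples} with
entries in $L$. Put $N(x,x)=0$.

For $S\subseteq\{1,2\}^2$, the sum
\begin{equation}\label{cycle}
\sum_{x_1,x_2,y_1,y_2\in L}\ \prod_{(i,j)\in S}N(x_i,y_j)
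\end{equation}
counts the rational points of a variety $V_S$ that is flat and quasi-finite
over $\mathbb{A}^4$. We show that its generic fibre is irreducible over
$\K(x_1,x_2,y_1,y_2)$, by adjoining the tuples one at a time. When we come to
$(i,j)$, let $\K'$ be the algebraic closure of $\K(x_{3-i},y_{3-j})$. Every
earlier tuple is algebraic over $\K'(x_i)$ or over $\K'(y_j)$, so
Lemma~\ref{tuples} applies. Thus $V_S$ is absolutely irreducible.

The affine closure of $V_S$ has degree at most $D=d^{4r}$, and $V_S$ is
obtained from it by removing $O(r^2)$ hyperplane sections. By Cafure and Matera
\cite[Theorem 7.1]{CM}, an absolutely irreducible affine variety of dimension 4
and degree at most $D$ has $q^4+O(D^2q^{7/2}+D^{13/3}q^3)$ rational points when
$q>10D^2$. So (\ref{cycle}) equals $q^4+O(D^5q^{7/2})$. Taking the alternating
sum over $S$, we get
\[
\sum_{x_1,x_2,y_1,y_2\in L}\ \prod_{i,j}(N(x_i,y_j)-1)=O(d^{20r}q^{7/2}).
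\]
Two applications of Cauchy-Schwarz now give, for every $B\subseteq L$,
\begin{equation}\label{mixing}
\sum_{x,y\in B}N(x,y)=|B|^2+O(d^{5r}q^{15/8}).
\end{equation}

For $B=L$, the left side counts sequences of $r$ disjoint ordered pairs
$(x,y)$ having the same value of $(x+y,f(x)+f(y))$. In each sequence at most
$\delta/2$ of the pairs lie in $A\times A$. By symmetry among the $r$
positions,
\[
r\sum_{x,y\in A}N(x,y)\leq\frac\delta2\sum_{x,y\in L}N(x,y).
\]
The theorem follows from (\ref{mixing}).
\x

\begin{corollary}\label{decay}
Let $f$ be as in Theorem~\ref{large}, and suppose that an APN function agrees
with $f$ on $A$. Then, with an absolute implied constant,
\[
|A|\ll q\,\Bigl(\frac1d+\frac{\log d}{\log q}\Bigr)^{1/2}.
\]
For fixed $d$ we have $|A|\leq q\sqrt{2/(d-5)}+O_d(q^{7/8})$.
\end{corollary}

Proof:
For the second bound take $r=(d-5)/2$. For the first, let $r$ be the smaller of
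$(d-5)/2$ and $\lfloor\log q/(80\log d)\rfloor$. The error term in
Theorem~\ref{large} is then $O(q^{-1/16})$. If $r=0$ the bound is trivial.
\x

\section{Gold or Kasami-Welch Degree}

In these degrees $f$ may itself be APN. We show that if it is not, then it is
still far from every APN function. The argument applies to all odd degrees.

\begin{theorem}\label{gold}
Let $f\in L[x]$ have odd degree $d\geq3$. If $f$ is APN on $A$ but not on $L$,
then $|A|\leq3q/4+O_d(q^{1/2})$.
\end{theorem}

Proof:
We first find a component of $X$ over $L$, by averaging fixed points over a
coset as in \cite{GTZ}. The map $(z,a)\mapsto(a,f(z)+f(z+a))$ is a finite
separable map of smooth surfaces over $a\neq0$. Since $f$ is not APN on $L$,
some rational point has four rational preimages. Let $I$ be an inertia group at
that point, and $\varphi$ a Frobenius element. Each of the four preimages gives
a $\varphi$-stable orbit of $I$ on the generic fibre. On each such orbit, the
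elements of $\varphi I$ have one fixed point on average. So some element of
$\varphi I$ fixes two roots from different pairs. The geometric orbit of these
two roots is stable under Frobenius. It gives an absolutely irreducible
component $Z$ of $X$ defined over $L$.

By Lemma~\ref{points}, no two coordinates are identically equal on $Z$. So
$Z(L)$ has $q^2+O(q^{3/2})$ points with distinct coordinates, and each of them
has a coordinate outside $A$. By Lemma~\ref{section}, the extension
$\K(Z)/\K(x_i)$ is regular. Hence all but $O(1)$ fibres of $x_i$ are absolutely
irreducible and have $q+O(q^{1/2})$ rational points, while the others have
$O(q)$. Therefore $q^2\leq4(q-|A|)\,q+O(q^{3/2})$.
\x

\noindent
{\bf Remark}:
A polynomial that is not APN can be APN on a definable half of the field. For
large $q$, the polynomial $x^6+x^3$ is not APN, because $\sum x_i^3=1$ has
solutions with $\sum x_i=0$. However, it is APN on $\{x:\Tr(ux^3)=0\}$ whenever
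$\Tr(u)=1$, since on this set $\sum x_i^3=1$ is impossible. So
Corollary~\ref{definable} does not follow from the existence of the component
$Z$ alone. It depends on knowing all the relations on $Z$, as in
Lemma~\ref{characters}.

\end{document}
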